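# Universal thermal damping of soft rotons in elongated dipolar Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the finite-temperature damping rate of rotons in an elongated dipolar condensate close to the roton instability. No approximation is made for the transverse profile, and all excitation branches are retained. To lowest order in the interaction between excitations, the rate grows as $T/\Delta^2$ when the roton gap $\Delta$ closes. Its coefficient is fixed by the density, the sound velocity, the roton velocity and the density derivative of the gap. Higher branches are shown to be subleading, and more than half of the rate comes from phonons of vanishing momentum. For the dysprosium parameters studied earlier, a roton with a gap of 1 nK is not a sharp excitation at 100 nK.

## I. Introduction

A minimum of the excitation energy at finite momentum signals that a superfluid is close to forming a crystal. For Bose-Einstein condensates with dipolar forces such a roton minimum was predicted in Refs. [1,2], and it has been observed in elongated gases of magnetic atoms [3,4]. The gap $\Delta$ can be tuned to zero, while the temperature $T$ is typically tens of nanokelvin (see, for example, Ref. [5]). Thermal damping therefore decides how soft a roton can become and still be seen as a line in the spectrum.

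Landau damping of rotons in a quasi-2D gas was studied by Natu and Wilson [6]. For the elongated geometry there are two main results. Kurkjian and Ristivojevic [7] considered a one-dimensional gas at $T\ll\Delta$ and found a rate $\propto T^3/\Delta^6$ from the backscattering of phonons. Matveenko, Bahovadinov, Baranov and Shlyapnikov [8] considered a condensate with many transverse branches at $T\gg\Delta$. They evaluated Landau rates channel by channel, both in an isotropic Thomas-Fermi approximation and numerically with eight branches. They concluded that the higher branches substantially enhance the damping, but that rotons with $\Delta\sim1$ nK remain well defined.

In this paper we solve the problem of Ref. [8] analytically for small $\Delta$, at the same order of perturbation theory and without the isotropic, Thomas-Fermi or finite-branch approximations. Let $n$ be the number of particles per unit length and $c$ the sound velocity. Define the velocity $v$ by the roton dispersion $E^2=\Delta^2+\hbar^2v^2(k-q)^2$. For $T\gg\Delta$ the width of the roton line is

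$$
\Gamma\simeq\frac{T\,(n\,\partial_n\Delta^2)^2}{2\hbar^2\,n\,mc^3\,\Delta^2}\;\frac{\max(c^2,v^2)}{c^2+v^2}. \tag{1}
$$

We also obtain the result for arbitrary $T/\Delta$, its dependence on frequency and momentum, and a lower bound valid at any gap.

Several ingredients are known. The coupling of a quasiparticle to slow density and velocity fields goes back to Landau and Khalatnikov [9] and was used in one dimension in Refs. [7,10]. Micheli and Robertson [11] showed, for a 1D gas with contact interactions, that thermal phonons of vanishing momentum give a finite decay rate; see Ref. [12] for related work on mobile impurities. This mechanism is not discussed in Refs. [7,8]. The importance of the velocity ratio for a soft mode coupled to sound is familiar from zero-temperature critical theories [13]. The new results here are the complete small-gap law and the bound on the sum over all other branches.

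Section II sets up the problem. In Section III we derive the low-energy modes and their coupling, and in Section IV the damping rate. Section V contains explicit formulas and estimates for dysprosium, and Section VI the conclusions.

## II. General relations

The gas is free along $z$, confined by $U=m(\omega_x^2x^2+\omega_y^2y^2)/2$, and polarized along $x$. We put $\hbar=m=k_B=1$ and restore $\hbar$ and $m$ in the final formulas. The sum of the contact and dipolar interactions has the Fourier transform

$$
\tilde V=g\left[1-\eta+\frac{3\eta\,k_x^2}{k_x^2+k_y^2+k_z^2}\right],\qquad \eta=\frac{4\pi d^2}{3g}. \tag{2}
$$

At fixed $k_z=k$ it defines a bounded operator $V_k$ on functions of $\boldsymbol\rho=(x,y)$. Angular brackets denote the scalar product in this plane. The condensate wave function $\Psi_0(\boldsymbol\rho)>0$ is normalized by $\langle\Psi_0,\Psi_0\rangle=n$. We introduce

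$$
L_-(k)=-\tfrac12\nabla_\rho^2+\tfrac12k^2+U+[V_0\Psi_0^2]-\mu,\qquad
L_+(k)=L_-(k)+2\Psi_0V_k\Psi_0 . \tag{3}
$$

The Gross-Pitaevskii (GP) equation is $L_-(0)\Psi_0=0$. Since $\Psi_0$ is positive, it is the nondegenerate ground state of $L_-(0)$. The Bogoliubov-de Gennes equations for branch $j=0,1,\dots$ read

$$
L_-f^+_{jk}=E_j(k)f^-_{jk},\qquad L_+f^-_{jk}=E_j(k)f^+_{jk},\qquad \langle f^-_{jk},f^+_{lk}\rangle=\delta_{jl}. \tag{4}
$$

We work on the stable side of an ordinary roton threshold. This means that at the threshold $L_+(k)$ is positive definite for all $k\ne\pm q$, including $k=0$. At $k=\pm q$ it has a simple zero eigenvalue, which grows quadratically in $k\mp q$. The spectrum computed in Ref. [8] is of this type. We also assume the generic conditions $c\neq v$ and $\partial_n\Delta^2\ne0$.

At $T>0$ the phase of an infinite tube fluctuates without bound, and one cannot expand in it. Following Popov's separation of slow variables [14], we write

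$$
\Psi=e^{-i\mu t+i\theta(z,t)}\left[\Psi_0+\frac{r+is}{\sqrt2}\right]. \tag{5}
$$

Here $r$ and $s$ are real, and $\theta$ contains only the wave numbers $K$ of a small fixed window around zero. In this window we impose $\langle f^-_{0K},s_K\rangle=0$. By the orthogonality in Eq. (4), $\theta$ then belongs to the long-wavelength phonons alone. The quadratic action is the usual one, with

$$
r=\sum_{jk}\frac{f^-_{jk}e^{ikz}}{\sqrt{2L}}\,(b_{jk}+b^\dagger_{j,-k}),\qquad
s+\sqrt2\,\Psi_0\theta=-i\sum_{jk}\frac{f^+_{jk}e^{ikz}}{\sqrt{2L}}\,(b_{jk}-b^\dagger_{j,-k}), \tag{6}
$$

where $L$ is the length of the tube. Inserting Eq. (5) into the Lagrangian gives the cubic interaction

$$
H_3=\int d^3r\left\{\frac{\Psi_0r}{\sqrt2}\,[V(r^2+s^2)]+\frac{\partial_t\theta}{2}(r^2+s^2)+\frac{\partial_z\theta}{2}(r\partial_zs-s\partial_zr)+\frac{(\partial_z\theta)^2\Psi_0r}{\sqrt2}\right\}. \tag{7}
$$

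Only derivatives of $\theta$ appear. The Jacobian of the change of variables is local in time and does not contribute to damping.

The density $|\Psi|^2$ does not contain $\theta$. Near the roton resonance its response, which Bragg spectroscopy measures, is proportional to that of the coordinate $Q_k=(b_{0k}+b_{0,-k}^\dagger)/\sqrt{2E_0(k)}$. We write this response as $[E_0^2-\omega^2-i\omega\gamma(\omega,k)]^{-1}$, absorbing real frequency shifts in $E_0$.

Let $X_k$ be the operator that multiplies $Q_k$ in $H_3$, with the conjugate momentum replaced by $P_k=-i\omega Q_k$. To second order in $H_3$,

$$
\omega\,\gamma(\omega,k)=\pi\sum_{i,f}(p_i-p_f)\,|\langle f|X_k|i\rangle|^2\,\delta(\omega+E_i-E_f), \tag{8}
$$

where $p_i$ are thermal probabilities. Every term of Eq. (8) is nonnegative for $\omega>0$. The full width of the roton line is $\Gamma=\gamma(\Delta,q)$. This is the golden-rule quantity denoted by $1/\tau$ in Ref. [8].

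## III. Small roton gap. Excitation spectrum and coupling to sound

A prime denotes $\partial/\partial n$ at fixed interaction constants and trap. Since $L_+(0)$ is invertible, $\Psi_0$ depends smoothly on $n$ and $\eta$ through the threshold. Differentiating the GP equation gives

$$
L_+(0)\Psi_0'=\mu'\Psi_0,\qquad \chi\equiv1/\mu'=2\langle\Psi_0,L_+^{-1}(0)\Psi_0\rangle>0 . \tag{9}
$$

Consider first a phonon with small wave number $K$ and energy $E$. Up to normalization, write $f^+=\Psi_0+f_\perp$ with $f_\perp$ orthogonal to $\Psi_0$. Equation (4) gives $f^-=EL_+^{-1}f^+$. It also gives $f_\perp=O(E^2)$, because $L_-$ has a gap above $\Psi_0$.

Projecting the first of Eqs. (4) on $\Psi_0$ yields $nK^2/2=E^2\chi/2$. Hence $E=c|K|$ with $c^2=n/\chi$, up to relative corrections $O(K^2\ln K)$. For a wave moving in the direction $\sigma=\pm1$, with line-density modulation $\delta n$, the fields are

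$$
r=\sqrt2\,\Psi_0'\,\delta n,\qquad \partial_t\theta=-\mu'\delta n,\qquad \partial_z\theta=\sigma\frac cn\,\delta n,\qquad s=O(K)\,\delta n , \tag{10}
$$

and

$$
\delta n=\sum_K\sqrt{\frac{\chi c|K|}{2L}}\,\big(b_{0K}e^{iKz}+{\rm H.c.}\big). \tag{11}
$$

For the roton, the functions $f^\pm$ are singular at $\Delta=0$. We therefore use the equivalent problem

$$
L_+w=E_0^2\,\tilde w,\qquad \tilde w=L_-^{-1}w,\qquad \langle w,\tilde w\rangle=1, \tag{12}
$$

with $f^-=w/\sqrt{E_0}$ and $f^+=\sqrt{E_0}\,\tilde w$. Near $k=q$ the operator $L_-$ is positive definite and $E_0^2$ is a simple isolated eigenvalue. Consequently $w$, $\tilde w$ and $E_0^2$ are smooth in $k$, $n$ and $\eta$, even at the threshold, and

$$
E_0^2(q+p)=\Delta^2+v^2p^2+O(p^3). \tag{13}
$$

The roton part of Eq. (6) is $r=wQ$, $s=\tilde wP$.

We now collect the terms of Eq. (7) with one phonon and two other fields. By Eq. (10), for $K\to0$ the first two terms give, per unit length,

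$$
\delta n\left\{\big\langle [V_0\Psi_0\Psi_0']-\tfrac12\mu',\;r^2+s^2\big\rangle+2\langle\Psi_0r,V\Psi_0'r\rangle\right\}.
$$

Comparison with Eq. (3) shows that this equals $\tfrac12\delta n\,[\langle r,L_+'r\rangle+\langle s,L_-'s\rangle]$. The roton-phonon coupling is thus

$$
H_{\rm int}=\frac12\int dz\,\Big\{\delta n\,(\alpha_+Q^2+\alpha_-P^2)+\partial_z\theta\,(Q\partial_zP-P\partial_zQ)\Big\}, \tag{14}
$$

with $\alpha_+=\langle w,L_+'w\rangle$ and $\alpha_-=\langle\tilde w,L_-'\tilde w\rangle$. The omitted terms are $O(K)$ uniformly in $\Delta$, since only smooth functions enter. First-order perturbation theory in Eq. (12) gives

$$
\alpha_++E_0^2\,\alpha_-=\partial_nE_0^2 . \tag{15}
$$

Take two roton legs with frequencies $\omega$ and $\mathcal E$. A negative $\mathcal E$ describes the annihilation of both rotons. From Eq. (14), the vertex per unit $\delta n$ is

$$
M=\alpha_++\omega\mathcal E\,\alpha_-+\sigma\frac{ck}{n}(\omega+\mathcal E)+O(K). \tag{16}
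$$

We need two limits of this expression.

- For $K\to0$ and $\omega=\mathcal E=E_0$, at any gap, $M=2E_0(\partial_nE_0+\sigma ck/n)$. This is the Landau-Khalatnikov coupling [9].
- When $\omega$, $\mathcal E$, $K$ and $k-q$ are all $O(\Delta)$, we have $M=\lambda+O(\Delta)$ with $\lambda\equiv\partial_n\Delta^2$. This holds for either sign of $\mathcal E$.

In the second limit all the transverse overlap integrals have reduced to the single number $\lambda$.

## IV. Small roton gap. Damping of rotons

Choose a small $\Lambda<q/3$ and an energy $E_*$, both independent of $\Delta$. We require that every mode with energy below $2E_*$ lie on the lowest branch, within $\Lambda$ of $k=0$ or $k=\pm q$. The window in Eq. (5) is taken to consist of the phonons with energy below $E_*$.

For $0<\omega<E_*$ and $|k-q|<\Lambda$, each process in Eq. (8) involves two other excitations. If one of them has energy below $E_*$, the other has energy below $2E_*$. Momentum conservation then forces the pair to be a phonon and a roton. Otherwise both energies are at least $E_*$, and the process is a Landau transition from one to the other. Accordingly, $\gamma=\gamma_S+\gamma_H$ is the sum of a soft part and a hard part.

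### A. Phonon-roton processes

Let $N(E)=1/(e^{E/T}-1)$. Equations (8), (11) and (16) give

$$
\gamma_S=\frac{\chi}{8\omega}\sum_{\sigma,\zeta=\pm}\int dK\,|M|^2\,\frac{cK}{\mathcal E}\,[N(cK)-N(\mathcal E)]\,\delta(\omega+cK-\mathcal E),\qquad \mathcal E=\zeta E_0(k+\sigma K). \tag{17}
$$

We used $N(-E)=-1-N(E)$ to combine three processes. The term $\zeta=+$ is phonon absorption for $K>0$ and phonon emission for $K<0$. The term $\zeta=-$ is annihilation with a counterpropagating thermal roton into a phonon.

Define $S(E)=\sinh(E/2T)/(E/2T)$. On the support of the delta function,

$$
\frac{cK}{\mathcal E}[N(cK)-N(\mathcal E)]=\frac{T\omega}{\mathcal E^2}F,\qquad F=\frac{S(\omega)}{S(\mathcal E)\,S(\mathcal E-\omega)} . \tag{18}
$$

This function is smooth at $K=0$, where $F=1$. The squared amplitude vanishes there as $|K|$, but the phonon occupation diverges as $T/c|K|$.

At $\omega=E_0(k)$ the point $K=0$ always satisfies energy conservation, so it gives a finite contribution. With $u=dE_0/dk$, this contribution is

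$$
\gamma_\varphi(k)=\frac{T}{2nc^2}\sum_{\sigma}\frac{(n\partial_nE_0+\sigma ck)^2}{|c-\sigma u|}. \tag{19}
$$

For the Bogoliubov spectrum of a contact gas, $n\partial_nE_0=c^2k^2/2E_0$, and Eq. (19) reproduces Eqs. (17) and (18) of Ref. [11]. At the roton minimum $u=0$. Since all other terms are nonnegative, we obtain at this order, for any gap,

$$
\Gamma\ \ge\ \Gamma_\varphi=\frac{T}{\hbar^2\,n\,mc^3}\Big[(n\partial_n\Delta)^2+(\hbar cq)^2\Big]. \tag{20}
$$

This term describes dephasing. Thermal sound makes the local roton frequency fluctuate by $\Delta'\delta n+q\partial_z\theta$. At a fixed point, $\delta n$ and $\partial_z\theta$ are independent white noises of strengths $T\chi/c$ and $T/nc$. The roton phase therefore has variance $\Gamma_\varphi t$, and the mean amplitude decays as $e^{-\Gamma_\varphi t/2}$. This confirms Eq. (20) independently.

We next let $\Delta\to0$ with $\omega$ and $p=k-q$ of order $\Delta$. For $\Delta/v\ll|K|<\Lambda$ the roton and phonon energies differ by about $|c-v||K|$. If $\Lambda$ is small enough, all roots of the delta function thus have $K=O(\Delta)$. We may then use Eq. (13) and $M=\lambda$, with relative error $O(\Delta)$ at simple roots.

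Put $\Omega_\sigma=\omega-\sigma cp$. Eliminating $K=(\mathcal E-\omega)/c$ turns energy conservation into

$$
(c^2-v^2)\mathcal E^2+2v^2\Omega_\sigma\mathcal E-(c^2\Delta^2+v^2\Omega_\sigma^2)=0 .
$$

Its roots are

$$
\mathcal E_{\sigma\pm}=\frac{-v^2\Omega_\sigma\pm c\sqrt{D_\sigma}}{c^2-v^2},\qquad D_\sigma=v^2\Omega_\sigma^2+(c^2-v^2)\Delta^2 . \tag{21}
$$

At either root the Jacobian is $|c-d\mathcal E/dK|=\sqrt{D_\sigma}/|\mathcal E|$. Therefore

$$
\gamma_S(\omega,q+p)=\frac{\lambda^2\chi T}{8}\sum_{\sigma:\,D_\sigma>0}\frac1{\sqrt{D_\sigma}}\sum_\pm\frac{F(\mathcal E_{\sigma\pm},\omega)}{|\mathcal E_{\sigma\pm}|}. \tag{22}
$$

In the classical limit $F=1$. The two roots have opposite signs for $c>v$ and equal signs for $v>c$. Using their sum, difference and product, we find

$$
\gamma_S=\frac{\lambda^2\chi T}{4}\sum_{\sigma:\,D_\sigma>0}\frac{1}{c^2\Delta^2+v^2\Omega_\sigma^2}\times
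\begin{cases}c, & c>v,\\[2pt] v^2|\Omega_\sigma|/\sqrt{D_\sigma}, & v>c.\end{cases} \tag{23}
$$

The case $c>v$, $p=0$ can be checked in real space. Classical density correlations are $\tfrac12T\chi\sum_\sigma\delta(z-\sigma ct)$, so they lie outside the cone $|z|\le v|t|$. There the envelope of the $Q$ correlator keeps its static value $Te^{-\Delta|z|/v}/2\Delta v$. By the fluctuation-dissipation theorem the friction kernel is $\lambda^2\chi Te^{-c\Delta|t|/v}/2\Delta v$. Its cosine transform is Eq. (23).

### B. Transitions between all other modes

The hard part is

$$
\gamma_H=\frac1{2\omega}\sum_{j,l}\int dK\,|M_{jl}|^2\big[N(E_j(K))-N(E_l(K+k))\big]\,\delta\big(\omega+E_j(K)-E_l(K+k)\big), \tag{24}
$$

with both energies at least $E_*$. Here $M_{jl}/\sqrt L$ is the coefficient of $b_l^\dagger b_j$ in $X_k$. A single channel can be large when its two group velocities nearly coincide, as happens in Ref. [8]. There are also infinitely many channels. We now bound their total weight.

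Let $\kappa$ be a bound on $\|L_+-L_-\|$, uniform in $k$ and near the threshold. It is finite because $\tilde V$ and $\Psi_0$ are bounded. For any mode, Eq. (4) and the Cauchy-Schwarz inequality for $L_-\ge0$ give

$$
E\|f^-\|^2=\langle f^-,L_-f^+\rangle\le\sqrt{\langle f^+,L_-f^+\rangle\langle f^-,L_-f^-\rangle}\le\sqrt{E\,(E+\kappa\|f^-\|^2)} .
$$

The same argument with $L_+\geq0$ applies to $f^+$. Hence

$$
\|f^\pm\|^2\le1+\kappa/E . \tag{25}
$$

Only the first term of Eq. (7) contributes to $M_{jl}$. It produces finitely many terms of the forms $\langle\Psi_0f_a,V(\phi f_b)\rangle$ and $\langle V(\Psi_0\phi),f_af_b\rangle$. Here $f_a,f_b$ are hard-mode functions and $\phi$ is $w$ or $\omega\tilde w$.

The functions $\Psi_0$, $w$ and $\tilde w$ are smooth and rapidly decaying, uniformly in $\Delta$. Thus $\Psi_0$, $\phi$ and $V(\Psi_0\phi)$ are uniformly bounded, and each term is at most a constant times $\|f_a\|\|f_b\|$. By Eq. (25), $|M_{jl}|\le C$ with $C$ independent of $j$, $l$, $K$ and $\Delta$.

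To count the modes, note that the $E_j^2$ are the eigenvalues of $L_-^{1/2}L_+L_-^{1/2}\ge L_-^2-\kappa L_-$. The min-max principle gives $E_j\ge\ell_j-\kappa$, where $\ell_j$ are the eigenvalues of $L_-$. The mean-field potential is bounded, so

$$
E_j(K)\ge K^2/2+e_j-{\rm const},
$$

where $e_j$ are the levels of the two-dimensional oscillator. The number $\nu(E)$ of branches that reach below $E$ therefore grows at most as $E^2$.

Convexity gives $N(E)-N(E+\omega)\le\omega|dN/dE|=\omega T/E^2S^2(E)$. Integrating Eq. (24) over $\omega$, we arrive at

$$
\int_0^{E_*}\gamma_H\,d\omega\le\frac{C^2T}{2}\sum_j\int_{E_j\ge E_*}dK\,\frac{\nu(E_j+E_*)}{E_j^2\,S^2(E_j)}\le BT . \tag{26}
$$

The sum converges because $S$ grows exponentially. The constant $B$ is independent of $\Delta$. It is bounded for $T$ below any fixed temperature and is exponentially small for $T\ll E_*$.

Average the damping over a frequency interval of width $\delta$ around $\omega=\Delta$. The hard part is then at most $BT/\delta$, whereas the soft part is of order $\lambda^2\chi T/c\Delta^2$. For small $\Delta$ one can always choose

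$$
Bc\Delta^2/\lambda^2\chi\ll\delta\ll\min(\Delta,T).
$$

Such an average leaves $\gamma_S$ unchanged and makes $\gamma_H$ negligible. Its only role is to smooth possible singularities in the density of states. An individual hard channel with unequal group velocities has a finite limit at $\Delta\to0$ without any averaging.

### C. Total damping rate

At $p=0$ and $\omega=\Delta$ we have $D_\sigma=c^2\Delta^2$. One root in Eq. (21) is $\mathcal E=\Delta$, the zero-momentum process. The other has $|\mathcal E|=a\Delta$, where

$$
a=\frac{c^2+v^2}{|c^2-v^2|}>1 .
$$

For $v>c$ the second root is the absorption of a phonon of energy $(a-1)\Delta$. For $c>v$ it is the annihilation of two rotons into a phonon of energy $(a+1)\Delta$.

With the averaging just described, the leading small-gap rate summed over all branches is

$$
\boxed{\;\Gamma=\Gamma_0\left[1+\frac1a\,\frac{S(\Delta)}{S(a\Delta)\,S\big((a\pm1)\Delta\big)}\right],\qquad
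\Gamma_0=\frac{T\,(n\,\partial_n\Delta^2)^2}{4\hbar^2\,n\,mc^3\,\Delta^2}.\;} \tag{27}
$$

The upper sign applies for $c>v$. Equation (27) holds for any ratio $T/\Delta$. It reduces to Eq. (1) for $T\gg a\Delta$ and to $\Gamma_0$ for $T\ll\Delta$.

The second term in the brackets is the ordinary Landau process, which is contained in principle in the lowest-branch sum of Ref. [8]. It is always smaller than 1. A calculation restricted to nonzero phonon momenta therefore misses more than half of the asymptotic width.

The ratio of the width to the gap defines an energy scale $\Delta_T$:

$$
\frac{\hbar\Gamma_0}{\Delta}=\left(\frac{\Delta_T}{\Delta}\right)^3,\qquad
\Delta_T=\left[\frac{T\,(n\,\partial_n\Delta^2)^2}{4\hbar\,n\,mc^3}\right]^{1/3}. \tag{28}
$$

A weakly damped roton requires $\Delta\gg\Delta_T$.

Equation (27) is the lowest-order term in the interaction between excitations. By power counting, each further loop of soft modes costs a factor $\max(T,\Delta)(\lambda^2\chi+|g_4|)/v\Delta^3$, up to logarithms and functions of $c/v$. Here $g_4$ is the quartic coupling of $Q$. At fixed $ng$ and $\eta$ both couplings scale as $1/n$. In a weakly interacting gas there is thus a range of gaps that are small compared with $E_*$ and in which this factor is also small. We do not calculate the line shape at still smaller gaps.

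## V. Explicit rates and estimates for dysprosium

### A. Thomas-Fermi and quasi-one-dimensional spectra

Let $\epsilon_k=\hbar^2k^2/2m$. The analytical Thomas-Fermi spectra of Refs. [3,8] both have the form $E_0^2=\epsilon_k^2+G(kn^{1/4})$, since the transverse radii scale as $n^{1/4}$. For any spectrum of this form, $n\partial_nE_0^2=\tfrac14k\,\partial_k(E_0^2-\epsilon_k^2)$. At the roton minimum this gives

$$
n\,\partial_n\Delta^2=-\epsilon_q^2 . \tag{29}
$$

In the opposite, single-mode limit one has $E_0^2=\epsilon_k(\epsilon_k+2ng_k)$, with $g_k$ the one-dimensional interaction. Then $n\partial_n\Delta^2=\Delta^2-\epsilon_q^2$ [7]. In both cases, for small $\Delta$,

$$
\Gamma_0=\frac{T\,\epsilon_q^4}{4\hbar^2\,n\,mc^3\,\Delta^2}. \tag{30}
$$

In this notation the backscattering rate given in Eq. (20) of Ref. [7] equals

$$
\Gamma_0\;\frac{\pi}{12}\Big(1+\frac{v^2}{c^2}\Big)^2\,\frac{\hbar\Gamma_0}{\Delta}\,\frac T\Delta .
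$$

In the regime $T\ll\Delta$ of that work, it is a small correction to the linewidth (27).

### B. Comparison with earlier rates

We evaluate the lower bound (20) for the examples of Ref. [8]. These are dysprosium gases at $T=100$ nK with $\omega_x=\omega_y=\omega_\perp$, dipolar length $r_*=200$ Å and $\beta=2nr_*$. We read the quoted trap frequencies as $\omega_\perp/2\pi$, which reproduces the quoted radii. The oscillator length is $l_H=\sqrt{\hbar/m\omega_\perp}$.

For the two analytical examples, the spectrum of Ref. [8] has $mc^2=\mu/2$ and $\epsilon_q^2=3\eta(\hbar\omega_\perp)^2/(1+\eta/2)-\Delta^2$, and Eq. (29) applies. The remaining parameters are:

- $\mu/\hbar\omega_\perp=7.2$ and $nl_H=745$ at 340 Hz;
- $\mu/\hbar\omega_\perp=5.9$ and $nl_H=587$ at 280 Hz.

For the numerical examples ($\beta=50$, 280 Hz, $ql_H\approx1.33$), the tabulated gaps give $\partial_\eta\Delta^2\approx-10.2(\hbar\omega_\perp)^2$. The reported thresholds are $\eta_c=1.2325$ at $\beta=50$ and $1.147$ at $\beta=104$, so $d\eta_c/d\ln n\approx-0.117$. These finite differences give $n\partial_n\Delta^2\approx-1.2(\hbar\omega_\perp)^2$.

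Since $\Gamma_\varphi$ decreases with $c$, an upper bound on $c$ is enough. Let $e=e_{\rm kin}+e_{\rm trap}+e_{\rm int}$ be the ground-state energy per particle. Equation (9) and the inequality $\langle\Psi_0,L_+^{-1}\Psi_0\rangle\langle\Psi_0,L_+\Psi_0\rangle\ge n^2$ give $mc^2\le2e_{\rm int}$. Because $V_0$ is scale invariant, the virial theorem reads $e_{\rm trap}=e_{\rm kin}+e_{\rm int}$. Hence $mc^2<e$.

A Gaussian trial function with widths $l_x,l_y$, in units of $l_H$, gives

$$
\frac{e}{\hbar\omega_\perp}\le\frac{l_x^2+l_y^2+l_x^{-2}+l_y^{-2}}{4}+\frac{\beta}{6\eta\,l_xl_y}\left(1-\eta+\frac{3\eta\,l_y}{l_x+l_y}\right). \tag{31}
$$

Taking $l_x=2.7$ and $l_y=1.1$ yields $mc^2<4.3\,\hbar\omega_\perp$. Equation (20) then becomes

$$
\Gamma_\varphi\gtrsim\big[0.90\,(\hbar\omega_\perp/\Delta)^2+19\big]\ {\rm s}^{-1}. \tag{32}
$$

**Table I.** Rates in s$^{-1}$ at $T=100$ nK. The first two rows use the isotropic spectrum of Ref. [8] as input. The last four use Eq. (32), and their parentheses give the lowest-branch rate of Ref. [8].

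| $\beta$ | $\eta$ | $\Delta$ (nK) | $\Delta/\hbar$ | total $1/\tau$ in Ref. [8] | $\Gamma_\varphi$ |
|---|---|---|---|---|---|
| 70 | 1.6 | 0.9 | 120 | $\sim10$ | $1500$ |
| 50 | 1.8 | 1.5 | 200 | $\sim100$ | $750$ |
| 50 | 1.225 | 3.8 | 490 | 20 (5) | $\gtrsim30$ |
| 50 | 1.231 | 1.7 | 230 | 101 (24) | $\gtrsim70$ |
| 50 | 1.232 | 1.2 | 160 | 164 (29) | $\gtrsim130$ |
| 50 | 1.2323 | 0.8 | 105 | 215 (31) | $\gtrsim270$ |

In the analytical examples, dephasing alone exceeds the earlier totals by one to two orders of magnitude. In the numerical examples it is comparable to the entire earlier total and exceeds the lowest-branch rate in every row. Higher branches can still matter at these finite gaps, and they only add to $\Gamma$.

Entries comparable to or larger than $\Delta/\hbar$ should not be read as actual widths. They show that the assumption of a sharp roton is inconsistent there. At 100 nK the equality $\hbar\Gamma_\varphi=\Delta$ is already reached at gaps of about 1–2.5 nK. For the state described by Eq. (32), a 1 nK roton with $\hbar\Gamma<\Delta/10$ requires $T\lesssim7$ nK.

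These estimates assume a uniform section longer than $c/\Gamma$, which is 10–20 μm for $\Gamma=100$ s$^{-1}$. In shorter samples the dephasing is reduced [11].

## VI. Conclusions

We have derived the lowest-order thermal width of a soft roton in an elongated dipolar condensate, including all transverse branches. The result, Eq. (27), holds for any ratio of temperature to gap. It depends on the transverse structure only through $c$, $v$ and $\partial_n\Delta^2$, all of which can be obtained from measured or computed spectra.

The many higher branches have a total weight that stays bounded as the gap closes. The $T/\Delta^2$ growth comes from the lowest branch, and mostly from dephasing by very long sound waves. A weakly damped roton therefore requires a gap well above the scale $\Delta_T\propto T^{1/3}$. For the dysprosium parameters considered, this excludes sharp 1 nK rotons at 100 nK. The line shape for $\Delta\lesssim\Delta_T$, where perturbation theory fails, remains open.
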